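\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\CD}{\mathrm{CD}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Wiener's Lemma on Groups of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A20, 46K05, 20F69, 60B15}
\keywords{Wiener's lemma, symmetric Banach algebras, weights, Grigorchuk group, Poisson boundary, tensor products}

\begin{abstract}
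We study how much decay Wiener's lemma requires on a countable group $G$. For $0<p<1$ and an arbitrary weight $w$, the convolution algebra $\ell^p(G,w)$ is inverse-closed in $\mathcal B(\ell^2(G))$ if and only if $w$ satisfies a Gelfand--Raikov--Shilov condition for the maximal convolution. This condition is also necessary for the symmetry of the Beurling algebra $\ell^1(G,w)$. It fails whenever $G$ carries a random walk with finite entropy, finite $\log w$-moment and non-trivial Poisson boundary. As a consequence we find the critical decay on the first Grigorchuk group: no polynomial weight gives a symmetric algebra, and the weight $e^{|x|^\beta}$ does so exactly when $\alpha_0\le\beta<1$, where $\alpha_0=0.7674\ldots$ is the growth exponent of the group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Wiener's lemma says that inversion preserves decay. Suppose, for example, that $w$ is a weight on $\Z$, that $\sum_k|f(k)|w(k)<\infty$, and that the Fourier series of $f$ has no zeros. Gelfand, Raikov and Shilov \cite{GRS} showed that the coefficients of the reciprocal always satisfy the same estimate precisely when
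\begin{equation}\label{eq:grs}
\lim_{n\to\infty}w(x^n)^{1/n}=1\qquad\text{for all group elements }x .
\end{equation}
On a general discrete group $G$ one asks whether the Beurling algebra $\ell^1(G,w)$ is inverse-closed in $\mathcal B(\ell^2(G))$, or at least symmetric. For finitely generated groups of polynomial growth the answer is again \eqref{eq:grs}. This is a theorem of Fendler, Gr\"ochenig and Leinert \cite{FGL06}, which completed earlier work in \cite{Hul72,FGLLM}.

On groups of faster growth a large weight helps. By an argument of Pytlik \cite{Pyt}, a sufficiently regular weight gives a symmetric algebra as soon as some power of $1/w$ is summable. See \cite{FGLLM,SS,CW} for developments of this idea. On the other hand, Omland \cite{Oml} proved recently that the unweighted algebra $\ell^1(G)$ is symmetric if and only if $G$ is FC-hypercentral. A finitely generated group that is not virtually nilpotent therefore needs some weight.

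These results leave open how much decay is needed. The basic test case is the first Grigorchuk group $\Gr$ \cite{Gri}, whose balls of radius $n$ have $\exp(n^{\alpha_0+o(1)})$ elements, with $\alpha_0=0.7674\ldots$ \cite{Bar,EZ}. Finitely supported functions on $\Gr$ obey Wiener's lemma \cite{Hul66}, so the obstructions of \cite{Jen,Pal,SW} do not apply. To our knowledge it was not decided whether polynomial weights suffice on $\Gr$, nor whether $e^{|x|^\beta}$ suffices for any $0<\beta<\alpha_0$. We answer both questions by means of a criterion that makes sense for every group and every weight.

Our method has a formal resemblance to the kernel theorems of Balazs, Gr\"ochenig and Speckbacher \cite{BGS}. They encode an operator by a kernel on a product group and factor it into an analysis map, an integral operator and a synthesis map. Its norm on spaces of $L^1$-type is then given by Schur's test. We construct operators that have a similar factorization. We prescribe the modulus of a kernel on $G^k$ and choose its phases at random. The factorization shows that the resulting convolution operator is small on Hilbert space. On $\ell^1$, where Schur's test is an equality, its powers can be small only through cancellation, and Jensen's formula shows that on average the largest term in each coefficient survives.

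This leads to the \emph{maximal convolution} $(a\diamond b)(x)=\sup_{st=x}a(s)b(t)$ of non-negative functions, and to the condition
\begin{equation}\tag{M}\label{eq:M}
\lim_{n\to\infty}\Big(\sum_{x\in G}b^{\diamond n}(x)\,w(x)\Big)^{1/n}=\|b\|_\infty\qquad\text{for all }0\le b\in\ell^1(G,w).
\end{equation}
For $b=\delta_x$ this is \eqref{eq:grs}. Our main result, Theorem~\ref{thm:main}, can be summarized as follows.

\smallskip
\emph{For $0<p<1$, Wiener's lemma holds in $\ell^p(G,w)$ if and only if \eqref{eq:M} holds. If $\ell^1(G,w)$ is symmetric, then \eqref{eq:M} holds.}
\smallskip

Condition \eqref{eq:M} can be tested with random walks. Theorem~\ref{thm:walk} shows that a walk with finite entropy, finite $\log w$-moment and non-trivial Poisson boundary violates it. Such a walk even yields convolution operators that are invertible on $\ell^2$ but not on $\ell^q$, for any prescribed $q\ne2$. With the random walks of Erschler and Zheng \cite{EZ} we obtain, in Theorem~\ref{thm:grig}:

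\medskip
\begin{tabular}{ll}
$(i)$ & $\ell^1(\Gr,e^{|x|^\beta})$, $0<\beta\le1$, is symmetric $\ \Leftrightarrow\ \alpha_0\le\beta<1$,\\[2pt]
$(ii)$ & $\ell^1(\Gr,(1+|x|)^s)$ is not symmetric for any $s\ge0$.
\end{tabular}
\medskip

Section~\ref{sec:prel} collects what we need about weighted algebras and entropy. In Section~\ref{sec:kernels} we construct the random kernels and estimate the associated operators. Section~\ref{sec:wiener} contains the general theorems, and Section~\ref{sec:ex} treats three examples. The last of them answers a question of Samei and Wiersma \cite{SW} in the case of countable discrete groups.

One limitation should be stated. For $p=1$ we prove that \eqref{eq:M} is necessary, but we do not know whether it is sufficient for every group and weight. The sufficiency in $(i)$ comes from Pytlik's argument, and the new part of $(i)$ is the necessity.

\section{Preliminaries on Group Algebras and Random Walks}\label{sec:prel}

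\subsection{Weighted Algebras and Convolution-Dominated Matrices}

Throughout, $G$ is a countable discrete group. A \emph{weight} is a function $w:G\to[1,\infty)$ with $w(e)=1$, $w(x^{-1})=w(x)$ and $w(xy)\le w(x)w(y)$. For $0<p<\infty$ the space $\ell^p(G,w)$ is defined by
\[
\|f\|_{p,w}=\Big(\sum_{x\in G}|f(x)|^p\,w(x)\Big)^{1/p}<\infty ,
\]
and we omit $w$ when $w=1$. We write $\lambda(f)c=f*c$. For $q\ge1$ this operator has norm at most $\|f\|_{1,w}$ on $\ell^q(G,w)$, with equality for $q=1$. For $p\le1$ the space $\ell^p(G,w)\subseteq\ell^1(G,w)$ is an algebra under convolution, with involution $f^*(x)=\overline{f(x^{-1})}$.

For an operator $A$ on $\ell^2(G)$ with matrix $A(x,y)$ and operator norm $\|A\|$, put
\[
d_A(x)=\sup_{y\in G}|A(xy,y)|,\qquad \|A\|_{p,w}=\|d_A\|_{p,w}.
\]
For $0<p\le1$ the operators with $\|A\|_{p,w}<\infty$ form the algebra $\CD^p(G,w)$ of convolution-dominated matrices; see \cite{FGL08} for $p=1$, and \cite{DS} for $p<1$ with Euclidean index sets. We have
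\[
d_{AB}\le d_A*d_B,\qquad d_{A^*}(x)=d_A(x^{-1}),\qquad \|d_A\|_\infty\le\|A\|,\qquad d_{\lambda(f)}=|f| .
\]
Thus $\|\cdot\|_{p,w}$ is submultiplicative, its $p$-th power is subadditive, and the limit $\rho(A)=\lim_n\|A^n\|_{p,w}^{1/n}$ exists.

We call $\CD^p(G,w)$ or $\ell^p(G,w)$ \emph{inverse-closed} if it contains the inverse of each of its elements that is invertible on $\ell^2(G)$. The inverse of a convolution operator commutes with right translations and is therefore a convolution operator. So if $\CD^p(G,w)$ is inverse-closed, then so is $\ell^p(G,w)$.

The algebra $\ell^1(G,w)$ is \emph{symmetric} if every $f^**f$ has non-negative spectrum. This is the case if it is inverse-closed. Let
\[
\|f\|_*=\sup_\pi\|\pi(f)\|,\qquad \pi(f)=\sum_{x\in G}f(x)\pi(x),
\]
where $\pi$ runs through the unitary representations of $G$. By Pt\'ak's theorem \cite{Ptak}, \cite[\S41]{BD}, the spectral radius $r$ of a symmetric Banach $*$-algebra satisfies $r(f)\le r(f^*f)^{1/2}$, and the right side is a $C^*$-seminorm. This seminorm is realized by a continuous unital $*$-representation, which maps each $\delta_x$ to a unitary. Hence
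\begin{equation}\label{eq:ptak}
\ell^1(G,w)\text{ symmetric}\quad\Longrightarrow\quad \lim_n\|f^{*n}\|_{1,w}^{1/n}\le\|f\|_*\quad\text{for all }f\in\ell^1(G,w).
\end{equation}

The next two statements are versions of arguments of Hulanicki \cite{Hul72} and Pytlik \cite{Pyt}. We include the proofs because we need them in exactly this form.

\begin{lemma}\label{lem:hul}
Let $0<p\le1$. Assume that there are $C>0$ and $0<\theta<1$ such that $\rho(A)\le C\|A\|^{1-\theta}\|A\|_{p,w}^{\theta}$ for all $A\in\CD^p(G,w)$. Then $\CD^p(G,w)$ is inverse-closed.
\end{lemma}

\begin{proof}
Apply the hypothesis to $A^m$, take $m$-th roots and let $m\to\infty$. This gives $\rho(A)\le\|A\|^{1-\theta}\rho(A)^\theta$, so $\rho(A)\le\|A\|$. If $A$ is invertible, then $B=I-\|A\|^{-2}A^*A$ has $\|B\|<1$. Hence $\sum_n\|B^n\|_{p,w}^p<\infty$, and $A^{-1}=\|A\|^{-2}\sum_{n\ge0}B^nA^*$ belongs to $\CD^p(G,w)$.
\end{proof}

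A \emph{length function} is a map $|\cdot|:G\to[0,\infty)$ with $|e|=0$, $|x^{-1}|=|x|$ and $|xy|\le|x|+|y|$.

\begin{proposition}\label{prop:pytlik}
Let $w(x)=e^{\psi(|x|)}$, where $|\cdot|$ is a length function and $\psi$ is non-decreasing and subadditive with $\psi(0)=0$ and $\psi(t)=o(t)$ as $t\to\infty$. If $\sum_xw(x)^{-N}<\infty$ for some $N>0$, then $\CD^1(G,w)$ is inverse-closed.
\end{proposition}

\begin{proof}
Let $a=d_A$ and $\varepsilon>0$. Choose a finite set $F\ni e$ with $\sum_{x\notin F}a(x)w(x)\le\varepsilon$, and put $R=\max_{x\in F}|x|$. Since
\[
w(x_1\cdots x_n)\le e^{\psi(nR)}\prod_{i:\,x_i\notin F}w(x_i),
\]
we have $\|a^{*n}\|_{1,w}\le e^{\psi(nR)}(\|a\|_1+\varepsilon)^n$. Therefore $\rho(A)\le\|a\|_1$. With $\theta=N/(N+1)$, H\"older's inequality gives
\[
\|a\|_1\le\|a\|_\infty^{1-\theta}\sum_x(aw)^\theta w^{-\theta}\le\|A\|^{1-\theta}\|A\|_{1,w}^\theta\Big(\sum_xw^{-N}\Big)^{1-\theta},
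\]
and Lemma~\ref{lem:hul} applies.
\end{proof}

\subsection{The Maximal Convolution}

On non-negative functions in $\ell^1(G,w)$ the operation $\diamond$ is associative, and
\[
b^{\diamond n}(x)=\sup\{b(s_1)\cdots b(s_n):\ s_1\cdots s_n=x\}.
\]
Directly from the definition,
\[
a\diamond b\le a*b,\qquad \|a\diamond b\|_\infty=\|a\|_\infty\|b\|_\infty,\qquad (a\diamond b)^q=a^q\diamond b^q\quad(q>0).
\]
By submultiplicativity,
\begin{equation}\label{eq:gamma}
\gamma_w(b):=\lim_{n\to\infty}\|b^{\diamond n}\|_{1,w}^{1/n}=\inf_{n\ge1}\|b^{\diamond n}\|_{1,w}^{1/n}.
\end{equation}
We have $\gamma_w(b^{\diamond m})=\gamma_w(b)^m$ and $\gamma_w(b)\ge\gamma_1(b)\ge\|b\|_\infty$. Condition \eqref{eq:M} says that $\gamma_w(b)=\|b\|_\infty$ for every $b$.

If $b$ is the indicator function of a finite set $U$, then $b^{\diamond n}$ is that of $U^n$, and \eqref{eq:M} asks that $\sum_{x\in U^n}w(x)$ grow subexponentially. A general $b$ should be seen as an infinite generating set in which the use of $s$ costs $\log(1/b(s))$.

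\subsection{Entropy}

Let $\mu$ be a probability measure on $G$ with finite entropy $H(\mu)=-\sum_x\mu(x)\log\mu(x)$. Write $\mu_n=\mu^{*n}$, and let $S_n$ be the random walk with step distribution $\mu$. The \emph{asymptotic entropy} is
\[
h(\mu)=\lim_n\frac{H(\mu_n)}n=\inf_n\frac{H(\mu_n)}n .
\]
We use the following theorems of Derriennic \cite{Der} and Kaimanovich and Vershik \cite{KV}.

\begin{proposition}\label{prop:kv}
Let $H(\mu)<\infty$.
\begin{enumerate}
\item[$(i)$] The Poisson boundary of $\mu$ is non-trivial if and only if $h(\mu)>0$. This is the case if $\supp\mu$ is symmetric and generates a non-amenable subgroup.
\item[$(ii)$] $-\frac1n\log\mu_n(S_n)\to h(\mu)$ in $L^1$.
\end{enumerate}
\end{proposition}

\section{Convolution Operators via Tensor Products}\label{sec:kernels}

The $k$-fold projective tensor power of $\ell^1(G,w)$ is the weighted $\ell^1$-space on $G^k$. A kernel $K$ in this space defines the element
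\[
f=\sum_{s_1,\dots,s_k}K(s_1,\dots,s_k)\,\delta_{s_1\cdots s_k}\in\ell^1(G,w).
\]
We choose $K$ so that its modulus is a simple tensor.

Fix a non-zero $b\ge0$ in $\ell^1(G,w)$ and an integer $k\ge2$. Put $S=\supp b$ and $J=\{1,\dots,k-1\}\times S\times S$. The compact group $\T^J$ carries its normalized Haar measure $d\zeta$. For $\zeta=(\zeta^{(i)}_{s,t})\in\T^J$ let $f_\zeta$ be the element with kernel
\begin{equation}\label{eq:kernel}
K_\zeta(s_1,\dots,s_k)=b(s_1)\cdots b(s_k)\;\zeta^{(1)}_{s_1,s_2}\,\zeta^{(2)}_{s_2,s_3}\cdots\zeta^{(k-1)}_{s_{k-1},s_k}
\end{equation}
on $S^k$. Then $|f_\zeta|\le b^{*k}$, and $\zeta\mapsto f_\zeta$ is continuous with values in $\ell^1(G,w)$. Chains of unimodular matrices of this kind go back to Bohnenblust and Hille \cite{BH}.

To bound the powers of $f_\zeta$ from below we use a form of Mahler's inequality for the extreme coefficients of a polynomial \cite{Mah}. The idea of isolating a term that cannot cancel also underlies the capacity method of \cite{Jen,Pal}. For a word $\omega=(j_1,\dots,j_N)$ we write $\zeta^\omega=\zeta_{j_1}\cdots\zeta_{j_N}$.

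\begin{lemma}\label{lem:mahler}
Let $J$ be countable and $\tau_j>0$ for $j\in J$. Let $\mathcal W\subseteq J^N$ satisfy $\sum_{\omega\in\mathcal W}\tau^\omega<\infty$, and put $P(\zeta)=\sum_{\omega\in\mathcal W}\tau^\omega\zeta^\omega$. Then
\[
\int_{\T^J}\log|P(\zeta)|\,d\zeta\ge\log\tau^\omega\qquad\text{for every }\omega\in\mathcal W .
\]
\end{lemma}

\begin{proof}
We use twice that $\int_\T\log|Q(z)|\,dz\ge\log|Q(0)|$ for a polynomial $Q$ in one variable. All integrands are bounded above, so Fubini's theorem applies.

Fix $\omega\in\mathcal W$ and let $E\subseteq J$ be the finite set of its letters. Multiply each variable $\zeta_j$ with $j\notin E$ by $z\in\T$. This preserves $d\zeta$ and turns $P$ into a polynomial in $z$. Its constant term is the sum $P_E(\zeta)$ over the words in $\mathcal W\cap E^N$. Hence $\int\log|P|\ge\int\log|P_E|$.

Collecting equal monomials, we write $P_E(\zeta)=\sum_{\alpha\in\mathcal A}n_\alpha\tau^\alpha\zeta^\alpha$, with a finite set $\mathcal A\subseteq\Z^E$ of multi-indices and integers $n_\alpha\ge1$. The linear function $\alpha\mapsto\log\tau^\alpha$ attains its maximum over $\mathcal A$ at a vertex $\alpha$ of the convex hull of $\mathcal A$. In particular $\tau^\alpha\ge\tau^\omega$. Choose $u\in\Z^E$ with $\langle u,\alpha'-\alpha\rangle>0$ for all $\alpha'\in\mathcal A\setminus\{\alpha\}$. Then
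\[
z\mapsto z^{-\langle u,\alpha\rangle}P_E\big((z^{u_j}\zeta_j)_{j\in E}\big)
\]
is a polynomial with constant term $n_\alpha\tau^\alpha\zeta^\alpha$. Integrating in $z$ and then in $\zeta$, we obtain $\int\log|P_E|\ge\log(n_\alpha\tau^\alpha)\ge\log\tau^\omega$.
\end{proof}

For the upper bound we use Lata\l a's theorem \cite{Lat}. It states that a finite matrix $X$ with independent real entries of mean zero satisfies
\begin{equation}\label{eq:latala}
\E\|X\|\le C\Big(\max_s\big(\textstyle\sum_t\E X_{s,t}^2\big)^{1/2}+\displaystyle\max_t\big(\textstyle\sum_s\E X_{s,t}^2\big)^{1/2}+\big(\sum_{s,t}\E X_{s,t}^4\big)^{1/4}\Big),
\end{equation}
with an absolute constant $C$. From now on $C_0=\max(1,6C)$.

\begin{proposition}\label{prop:two}
Let $1\le q<\infty$, and let $r_{q,w}(f)$ be the spectral radius of $\lambda(f)$ on $\ell^q(G,w)$. Then
\begin{align}
\int\log r_{q,w}(f_\zeta)\,d\zeta&\ge\frac kq\log\gamma_w(b^q),\label{eq:lower}\\
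\int\log\|f_\zeta\|_*\,d\zeta&\le\log\|b\|_1+(k-1)\log\Big(C_0\sqrt{\|b\|_1\|b\|_\infty}\Big).\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
\emph{Lower bound}: For $j=(i,s,t)\in J$ put $\tau_j=b(s)b(t)$ if $i=1$, and $\tau_j=b(t)$ if $i\ge2$. Then \eqref{eq:kernel} equals $\tau^\omega\zeta^\omega$ for the word $\omega=((i,s_i,s_{i+1}))_{i=1}^{k-1}$, and this word determines $(s_1,\dots,s_k)$. Hence $f_\zeta^{*n}(x)$ has the form treated in Lemma~\ref{lem:mahler}, with one word for each factorization $x=s_1\cdots s_{kn}$ in $S$. Consequently
\begin{equation}\label{eq:coef}
\int\log|f_\zeta^{*n}(x)|\,d\zeta\ge\log b^{\diamond kn}(x)\qquad\text{for all }x\in G.
\end{equation}

Let $a=w\cdot(b^{\diamond kn})^q$, let $E\subseteq\supp a$ be finite and non-empty, and put $Z=\sum_{x\in E}a(x)$. By the concavity of the logarithm,
\[
\log\|f_\zeta^{*n}\|_{q,w}^q\ge\log Z+\sum_{x\in E}\frac{a(x)}Z\log\frac{w(x)|f_\zeta^{*n}(x)|^q}{a(x)} .
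\]
By \eqref{eq:coef}, each term of the sum has a non-negative integral. Letting $E$ exhaust $\supp a$ and using \eqref{eq:gamma}, we find
\[
\int\log\|f_\zeta^{*n}\|_{q,w}^q\,d\zeta\ge\log\|(b^q)^{\diamond kn}\|_{1,w}\ge kn\log\gamma_w(b^q).
\]
Since $f_\zeta^{*n}=\lambda(f_\zeta)^n\delta_e$ and $\|\delta_e\|_{q,w}=1$, the operator norms on $\ell^q(G,w)$ satisfy
\[
\int\frac1n\log\|\lambda(f_\zeta)^n\|_{\ell^q(G,w)\to\ell^q(G,w)}\,d\zeta\ge\frac kq\log\gamma_w(b^q).
\]
Along $n=2^j$ these integrands decrease to $\log r_{q,w}(f_\zeta)$, and they are bounded above by $k\log\|b\|_{1,w}$. Monotone convergence gives \eqref{eq:lower}.

\emph{Upper bound}: Let $\pi$ be a unitary representation on $\Hi$. Define an analysis map $V:\Hi\to\ell^2(S,\Hi)$, a synthesis map $W:\ell^2(S,\Hi)\to\Hi$ and a unitary $D$ on $\ell^2(S,\Hi)$ by
\[
(V\xi)_s=\sqrt{b(s)}\,\pi(s)\xi,\qquad W\eta=\sum_{s\in S}\sqrt{b(s)}\,\pi(s)\eta_s,\qquad(D\eta)_s=\pi(s)\eta_s .
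\]
Both $V$ and $W$ have norm at most $\|b\|_1^{1/2}$. Let $M_i$ be the scalar matrix
\[
M_i(s,t)=\zeta^{(i)}_{s,t}\sqrt{b(s)b(t)} .
\]
It acts on $\ell^2(S,\Hi)$ with the same norm as on $\ell^2(S)$. Multiplying out, with absolutely convergent sums, we obtain the factorization
\begin{equation}\label{eq:factor}
\pi(f_\zeta)=W\,M_1\,D\,M_2\,D\cdots D\,M_{k-1}\,V .
\end{equation}
Thus $\|f_\zeta\|_*\le\|b\|_1\prod_i\|M_i\|$.

Apply \eqref{eq:latala} to the real and imaginary parts of the finite sections of $M_i$. Each of the three terms on the right is at most $\sqrt{\|b\|_1\|b\|_\infty}$; for the third one, use $\|b\|_2^2\le\|b\|_1\|b\|_\infty$. The norms of the sections increase to $\|M_i\|$, so $\int\|M_i\|\,d\zeta\le C_0\sqrt{\|b\|_1\|b\|_\infty}$. Now \eqref{eq:upper} follows from Jensen's inequality.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $1\le q<\infty$ and $0\le b\in\ell^1(G,w)$. If
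\begin{equation}\label{eq:gap}
\gamma_w(b^q)^{1/q}>C_0\sqrt{\|b\|_1\|b\|_\infty},
\end{equation}
then there are $k\ge2$ and a function $f$ with $|f|\le b^{*k}$ and $r_{q,w}(f)>\|f\|_*$.
\end{corollary}

\begin{proof}
For large $k$ the right side of \eqref{eq:lower} exceeds that of \eqref{eq:upper}. Hence $r_{q,w}(f_\zeta)>\|f_\zeta\|_*$ for some $\zeta$.
\end{proof}

\section{Wiener's Lemma}\label{sec:wiener}

We first characterize the pairs $(G,w)$ for which Wiener's lemma holds with $p<1$, and show that the same condition is forced by symmetry. Afterwards we explain how random walks violate it.

\begin{theorem}\label{thm:main}
Let $w$ be a weight on a countable group $G$.

$(a)$ For each $0<p<1$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] Condition \eqref{eq:M} holds.
\item[$(ii)$] $\CD^p(G,w)$ is inverse-closed.
\item[$(iii)$] $\ell^p(G,w)$ is inverse-closed.
\end{enumerate}

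$(b)$ If $\ell^1(G,w)$ is symmetric, then \eqref{eq:M} holds.
\end{theorem}

\begin{proof}
$(a)$ $(i)\Rightarrow(ii)$: Let $A\in\CD^p(G,w)$ and $b=d_A^p$, so that $\|b\|_{1,w}=\|A\|_{p,w}^p$. Then
\[
d_{A^n}(x)\le\sum_{s_1\cdots s_n=x}\big(b(s_1)\cdots b(s_n)\big)^{1/p}\le b^{\diamond n}(x)^{\frac1p-1}\,b^{*n}(x).
\]
Raise this to the power $p$, sum against $w$ and apply H\"older's inequality. We get
\[
\|A^n\|_{p,w}^p\le\|b^{\diamond n}\|_{1,w}^{1-p}\,\|b\|_{1,w}^{np}.
\]
By \eqref{eq:M}, $\gamma_w(b)=\|d_A\|_\infty^p\le\|A\|^p$. Therefore $\rho(A)\le\|A\|^{1-p}\|A\|_{p,w}^p$, and Lemma~\ref{lem:hul} applies.

The implication $(ii)\Rightarrow(iii)$ was noted in Section~\ref{sec:prel}.

$(iii)\Rightarrow(i)$: Suppose that $\gamma:=\gamma_w(b)>\|b\|_\infty$ for some $b$. Choose $\theta$ with $\|b\|_\infty^{1-p}\gamma^p<\theta<\gamma$, and put
\[
a=\theta^{-m}b^{\diamond m},\qquad f=a^{1/p}\in\ell^p(G,w).
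\]
For large $m$,
\[
\|f\|_1^p\le\|a\|_\infty^{1-p}\|a\|_1^p\le\theta^{-m}\|b\|_\infty^{m(1-p)}\|b^{\diamond m}\|_{1,w}^p<1 .
\]
Thus $\delta_e-f$ is invertible on $\ell^2(G)$, with inverse $g=\sum_{n\ge0}f^{*n}$. All terms are non-negative, so $g^p\ge a^{\diamond n}$ for every $n$. By \eqref{eq:gamma}, $\|g\|_{p,w}^p\ge(\gamma/\theta)^{mn}$ for every $n$. Hence $g\notin\ell^p(G,w)$.

$(b)$ By \eqref{eq:ptak} we have $r_{1,w}(f)\le\|f\|_*$ for all $f\in\ell^1(G,w)$. Corollary~\ref{cor:gap} with $q=1$ then shows that
\[
\gamma_w(b)^2\le C_0^2\,\|b\|_{1,w}\|b\|_\infty\qquad\text{for all }0\le b\in\ell^1(G,w).
\]
Replace $b$ by $b^{\diamond m}$, take $m$-th roots and let $m\to\infty$. We obtain $\gamma_w(b)^2\le\gamma_w(b)\|b\|_\infty$, which is \eqref{eq:M}.
\end{proof}

\begin{remark}
On a finitely generated group of polynomial growth, \eqref{eq:grs} implies symmetry \cite{FGL06}, so there \eqref{eq:M} is equivalent to \eqref{eq:grs}. On every group, \eqref{eq:M} gives Wiener's lemma for those elements of $\ell^1(G,w)$ that lie in $\ell^p(G,w)$ for some $p<1$. The proof does not reach $p=1$, because the exponent $1-p$ of the operator norm vanishes there.
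\end{remark}

\subsection{Random Walks}

A random walk of positive entropy reaches exponentially many points. If its long steps are cheap on average, it does so at small cost in the sense of the maximal convolution. The following proof makes this precise. It is modelled on Guivarc'h's inequality between entropy, drift and growth \cite{Gui}.

\begin{theorem}\label{thm:walk}
Assume that $G$ carries a probability measure $\mu$ with
\[
H(\mu)<\infty,\qquad h(\mu)>0,\qquad\sum_{x\in G}\mu(x)\log w(x)<\infty .
\]

$(i)$ Condition \eqref{eq:M} fails, and $\ell^1(G,w)$ is not symmetric.

$(ii)$ For every $q\in[1,\infty]$ with $q\ne2$ there is $g=g^*\in\ell^1(G,w)$ such that $\lambda(g)$ is positive and invertible on $\ell^2(G)$, but not invertible on $\ell^q(G)$. If $\mu$ has finite support, then $g$ can be chosen with finite support.
\end{theorem}

\begin{proof}
Write $h=h(\mu)$. Fix $1\le q<2$ and $0<\varepsilon<h(\frac1q-\frac12)$.

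\emph{Choice of $b$}: Put $b_0=\min(1,e^{mh}\mu_m)$. Then $\|b_0\|_1\le e^{mh}$. By Proposition~\ref{prop:kv}$(ii)$,
\[
\sum_x\mu_m(x)\log\frac1{b_0(x)}=\E\big(-\log\mu_m(S_m)-mh\big)_+=o(m),
\]
where the sum runs over $\supp\mu_m$. Since $\log w$ is subadditive, $\sum_x\mu_m(x)\log w(x)$ is finite. So there is a finite set $F$ with $\sum_{x\notin F}\mu_m(x)\log w(x)\le1$. Let $b=b_0$ on $F$ and $b=b_0/w$ outside $F$. Then $b\in\ell^1(G,w)$, and for all large $m$,
\begin{equation}\label{eq:b}
\|b\|_\infty\le1,\qquad\|b\|_1\le e^{mh},\qquad\E\log b(S_m)\ge-\varepsilon m .
\end{equation}

\emph{Growth of $b^{\diamond n}$}: Write $S_{mn}=Y_1\cdots Y_n$ with independent factors of law $\mu_m$. Then
\[
1\ge b^{\diamond n}(S_{mn})\ge b(Y_1)\cdots b(Y_n).
\]
By Jensen's inequality,
\[
\log\sum_xb^{\diamond n}(x)^q\ge\E\log\frac{b^{\diamond n}(S_{mn})^q}{\mu_{mn}(S_{mn})}\ge H(\mu_{mn})-q\varepsilon mn\ge mn(h-q\varepsilon).
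\]
Hence $\gamma_1(b^q)^{1/q}\ge e^{m(h/q-\varepsilon)}$. By \eqref{eq:b} and the choice of $\varepsilon$, for large $m$ we have
\begin{equation}\label{eq:gap1}
\gamma_1(b^q)^{1/q}>C_0\,e^{mh/2}\ge C_0\sqrt{\|b\|_1\|b\|_\infty}.
\end{equation}

$(i)$ For $q=1$, \eqref{eq:gap1} gives $\gamma_w(b)\ge\gamma_1(b)>\|b\|_\infty$. So \eqref{eq:M} fails, and Theorem~\ref{thm:main}$(b)$ applies.

$(ii)$ Let first $q<2$. By \eqref{eq:gap1} we may apply Corollary~\ref{cor:gap} with the weight $1$. It yields $f$ with $|f|\le b^{*k}\in\ell^1(G,w)$, and a point $z$ in the spectrum of $\lambda(f)$ on $\ell^q(G)$ with $|z|>\|f\|_*\ge\|\lambda(f)\|$.

Put $u=z\delta_e-f$. Both $u^**u$ and $u*u^*$ act as positive invertible operators on $\ell^2(G)$. If both were invertible on $\ell^q(G)$, then $\lambda(u)$ would have a left and a right inverse there. So one of them is the required $g$. If $\mu$ has finite support, then so have $b$, $f$ and $g$.

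Since $g=g^*$, duality shows that $\lambda(g)$ is not invertible on $\ell^{q'}(G)$ either, where $\frac1q+\frac1{q'}=1$. This covers the exponents in $(2,\infty]$.
\end{proof}

\begin{remark}
Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} proved that every countable group which is not FC-hypercentral carries a measure of finite entropy with non-trivial Poisson boundary. So for $w=1$, Theorem~\ref{thm:walk} recovers the non-symmetry half of Omland's theorem \cite{Oml} for countable groups.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Grigorchuk Group}

Let $\Gr$ be the first Grigorchuk group, with word length $|\cdot|$. It is an infinite, finitely generated torsion group. Put $\alpha_0=\log2/\log\lambda_0=0.7674\ldots$, where $\lambda_0$ is the positive root of $X^3-X^2-2X-4$. We need two theorems. Bartholdi \cite{Bar} proved that
\begin{equation}\label{eq:bar}
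\#\{x\in\Gr:|x|\le n\}\le\exp(Cn^{\alpha_0})\qquad(n\ge1).
\end{equation}
Erschler and Zheng \cite[Theorem A]{EZ} proved that for every $\varepsilon>0$ there is a probability measure $\mu$ on $\Gr$ with finite entropy and non-trivial Poisson boundary such that
\begin{equation}\label{eq:ez}
\mu\{x:|x|\ge r\}\le C_\varepsilon\,r^{-\alpha_0+\varepsilon}\qquad(r\ge1).
\end{equation}

\begin{theorem}\label{thm:grig}
Let $w(x)=\exp(c|x|^\beta)$ with $c>0$ and $0<\beta\le1$.

$(i)$ If $\alpha_0\le\beta<1$, then $\ell^p(\Gr,w)$ and $\CD^p(\Gr,w)$ are inverse-closed for all $0<p\le1$, and $\ell^1(\Gr,w)$ is symmetric.

$(ii)$ If $\beta<\alpha_0$ or $\beta=1$, then none of these algebras is inverse-closed, and $\ell^1(\Gr,w)$ is not symmetric. The same is true for the weights $(1+|x|)^s$, $s\ge0$.

$(iii)$ If $\beta<\alpha_0$ and $q\in[1,\infty]\setminus\{2\}$, then there is $g=g^*$ with $|g(x)|\le C\exp(-c|x|^\beta)$ such that $\lambda(g)$ is positive and invertible on $\ell^2(\Gr)$, but not invertible on $\ell^q(\Gr)$.
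\end{theorem}

\begin{proof}
$(i)$ By \eqref{eq:bar}, $\sum_xw(x)^{-N}<\infty$ as soon as $Nc>C$. Proposition~\ref{prop:pytlik} gives the case $p=1$, and Theorem~\ref{thm:main} then gives the case $p<1$.

$(ii)$ and $(iii)$: Let $\beta<\alpha_0$, and take $\mu$ as in \eqref{eq:ez} with $\varepsilon<\alpha_0-\beta$. Then $\sum_x\mu(x)|x|^\beta<\infty$, and $h(\mu)>0$ by Proposition~\ref{prop:kv}$(i)$. So Theorem~\ref{thm:walk} applies to $w$ and to every polynomial weight. This proves $(iii)$ and shows that \eqref{eq:M} fails for these weights.

For $\beta=1$, let $b$ be the indicator function of the ball of radius $1$. Since $\Gr$ has elements of every length, $\gamma_w(b)\ge e^c>1=\|b\|_\infty$, and \eqref{eq:M} fails again. In all cases $(ii)$ follows from Theorem~\ref{thm:main}.
\end{proof}

Part $(iii)$ with $q=1$ shows that the algebra $\bigcap_s\ell^1(\Gr,(1+|x|)^s)$ of rapidly decreasing functions is not inverse-closed. One of its elements has an inverse on $\ell^2(\Gr)$ that is not even summable. Note also that every weight on a torsion group satisfies \eqref{eq:grs}, so this condition carries no information on $\Gr$.

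\subsection{A Locally Finite Group}

Condition \eqref{eq:M} can also be tested by hand. Let $G_{-1}=\{e\}$, $G_0=\Z/2\Z$ and
\[
G_k=(G_{k-1}\times G_{k-1})\rtimes\langle t_k\rangle\qquad(k\ge1),
\]
where the involution $t_k$ exchanges the two factors. We identify $G_{k-1}$ with the first factor and put $G=\bigcup_kG_k$. Given $1\le W_0\le W_1\le\cdots$, define a weight by $w(e)=1$ and $w=W_k$ on $G_k\setminus G_{k-1}$.

\begin{proposition}
If $\sum_k2^{-k}\log W_k<\infty$, then $\ell^1(G,w)$ is not symmetric. For $W_k=\exp(2^{\beta k})$ with $\beta\ge0$, the algebra is symmetric if and only if $\beta\ge1$.
\end{proposition}

\begin{proof}
Let $B_0=G_0$ and $B_k=B_{k-1}t_kB_{k-1}$. Since $xt_ky=(x,y)t_k$ for $x,y\in G_{k-1}$, the set $B_k$ has $2^{2^k}$ elements. Each of them is a product of $2^{k+1}-1$ letters: $2^k$ letters from $G_0$, and $2^{k-j}$ copies of $t_j$ for each $1\le j\le k$.

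Let $b=1$ on $G_0\cup\{t_1,\dots,t_L\}$, let $b(t_j)=2^{-j}W_j^{-1}$ for $j>L$, and let $b=0$ elsewhere. Then $b\in\ell^1(G,w)$ and $\|b\|_\infty=1$. Summing $b^{\diamond(2^{k+1}-1)}$ over $B_k$ and letting $k\to\infty$, we obtain
\[
2\log\gamma_w(b)\ge\log2-\sum_{j>L}2^{-j}\log(2^jW_j).
\]
The right side is positive for large $L$. So \eqref{eq:M} fails, and Theorem~\ref{thm:main}$(b)$ gives the first claim, including the case $\beta<1$.

If $\beta\ge1$, then $\sum_xw(x)^{-2}<\infty$, because $\#G_k\le4^{2^k}$. Since $w(xy)\le\max(w(x),w(y))$, the function $|x|=w(x)-1$ is a length function. Proposition~\ref{prop:pytlik} applies with $\psi(t)=\log(1+t)$.
\end{proof}

\subsection{Non-Amenable Groups}

For $1\le q\le2$ let $\mathrm{PF}_q^*(G)$ be the completion of $\ell^1(G)$ with respect to the larger of the operator norms of $\lambda(f)$ on $\ell^q(G)$ and on $\ell^{q'}(G)$. Samei and Wiersma \cite{SW} proved that on a non-amenable group some self-adjoint function of compact support has non-real spectrum in $L^1(G)$. They asked whether the same holds in $\mathrm{PF}_q^*(G)$ for $1<q<2$, and confirmed it for groups with the rapid decay or the Kunze--Stein property. For countable discrete groups no extra hypothesis is needed.

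\begin{corollary}
Let $G$ be a countable non-amenable group and $1<q<2$. Then some finitely supported $f=f^*$ has non-real spectrum in $\mathrm{PF}_q^*(G)$.
\end{corollary}

\begin{proof}
Suppose not, and fix $q<r<2$. By the spectral interpolation theorem of \cite[Sections 3 and 4]{SW}, every finitely supported self-adjoint function then has the same spectral radius in $\mathrm{PF}_r^*(G)$ as on $\ell^2(G)$.

Let $\mu$ be the uniform measure on a finite symmetric set that generates a non-amenable subgroup. Then $h(\mu)>0$ by Proposition~\ref{prop:kv}$(i)$. Theorem~\ref{thm:walk}$(ii)$ gives a finitely supported $g=g^*$ that is positive and invertible on $\ell^2(G)$ but not invertible on $\ell^r(G)$. The self-adjoint function $\delta_e-\|\lambda(g)\|^{-1}g$ has norm less than $1$ on $\ell^2(G)$, and spectral radius at least $1$ in $\mathrm{PF}_r^*(G)$. This is a contradiction.
\end{proof}

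\begin{thebibliography}{99}

\bibitem{BGS} P.~Balazs, K.~Gr\"ochenig and M.~Speckbacher, \emph{Kernel theorems in coorbit theory}, Trans. Amer. Math. Soc. Ser. B \textbf{6} (2019), 346--364.

\bibitem{Bar} L.~Bartholdi, \emph{The growth of Grigorchuk's torsion group}, Internat. Math. Res. Notices (1998), no.~20, 1049--1054.

\bibitem{BH} H.~F. Bohnenblust and E.~Hille, \emph{On the absolute convergence of Dirichlet series}, Ann. of Math. \textbf{32} (1931), 600--622.

\bibitem{BD} F.~F. Bonsall and J.~Duncan, \emph{Complete Normed Algebras}, Springer, 1973.

\bibitem{CW} L.~Chen and Q.~Wang, \emph{Spectral invariance and Gevrey regularity for groups with strongly subexponential growth}, arXiv:2607.03074.

\bibitem{DS} P.~A. Dabhi and K.~B. Solanki, \emph{Inverse-closedness of weighted Schur and BGS type quasi-Banach algebras}, arXiv:2509.16641.

\bibitem{Der} Y.~Derriennic, \emph{Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque \textbf{74} (1980), 183--201.

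\bibitem{EZ} A.~Erschler and T.~Zheng, \emph{Growth of periodic Grigorchuk groups}, Invent. Math. \textbf{219} (2020), 1069--1155.

\bibitem{FGL06} G.~Fendler, K.~Gr\"ochenig and M.~Leinert, \emph{Symmetry of weighted $L^1$-algebras and the GRS-condition}, Bull. London Math. Soc. \textbf{38} (2006), 625--635.

\bibitem{FGL08} G.~Fendler, K.~Gr\"ochenig and M.~Leinert, \emph{Convolution-dominated operators on discrete groups}, Integral Equations Operator Theory \textbf{61} (2008), 493--509.

\bibitem{FGLLM} G.~Fendler, K.~Gr\"ochenig, M.~Leinert, J.~Ludwig and C.~Molitor-Braun, \emph{Weighted group algebras on groups of polynomial growth}, Math. Z. \textbf{245} (2003), 791--821.

\bibitem{FHTV} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi, \emph{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. \textbf{190} (2019), 307--320.

\bibitem{GRS} I.~Gelfand, D.~Raikov and G.~Shilov, \emph{Commutative Normed Rings}, Chelsea, 1964.

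\bibitem{Gri} R.~I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{Gui} Y.~Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque \textbf{74} (1980), 47--98.

\bibitem{Hul66} A.~Hulanicki, \emph{On the spectral radius of hermitian elements in group algebras}, Pacific J. Math. \textbf{18} (1966), 277--287.

\bibitem{Hul72} A.~Hulanicki, \emph{On the spectrum of convolution operators on groups with polynomial growth}, Invent. Math. \textbf{17} (1972), 135--142.

\bibitem{Jen} J.~W. Jenkins, \emph{Symmetry and nonsymmetry in the group algebras of discrete groups}, Pacific J. Math. \textbf{32} (1970), 131--145.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

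\bibitem{Lat} R.~Lata\l a, \emph{Some estimates of norms of random matrices}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1273--1282.

\bibitem{Mah} K.~Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. \textbf{37} (1962), 341--344.

\bibitem{Oml} T.~Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226.

\bibitem{Pal} R.~Palma, \emph{On the growth of Hermitian groups}, Groups Geom. Dyn. \textbf{9} (2015), 29--53.

\bibitem{Ptak} V.~Pt\'ak, \emph{Banach algebras with involution}, Manuscripta Math. \textbf{6} (1972), 245--290.

\bibitem{Pyt} T.~Pytlik, \emph{On the spectral radius of elements in group algebras}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{21} (1973), 899--902.

\bibitem{SS} E.~Samei and V.~Shepelska, \emph{Norm-controlled inversion in weighted convolution algebras}, J. Fourier Anal. Appl. \textbf{25} (2019), 3018--3044.

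\bibitem{SW} E.~Samei and M.~Wiersma, \emph{Quasi-Hermitian locally compact groups are amenable}, Adv. Math. \textbf{359} (2020), 106897.

\end{thebibliography}

\end{document}
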